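\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Nonsingular open universes]{The topology of nonsingular open universes and a converse to the Gannon--Lee theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We ask which noncompact manifolds are Cauchy surfaces of geodesically complete spacetimes whose Ricci curvature is positive on causal vectors. We construct a static spacetime of this kind over every open $n$-manifold built from handles of index at most $n-2$. For the interior of a compact manifold of dimension $n\neq 4$, this gives an exact converse to the Gannon--Lee singularity theorem. It also classifies the topologies of this type that occur in the absence of horizons. In four spacetime dimensions they are precisely the handlebodies. In five or more dimensions every countable group occurs as a fundamental group, and in seven or more the dominant energy condition can be imposed as well. Thus Milnor's growth theorem has no Lorentzian counterpart. The same classification holds for complete Riemannian manifolds with positive $1$-Bakry-\'Emery curvature and weight bounded above.
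\end{abstract}

\maketitle

\section{Introduction}

\noindent A Riemannian or Lorentzian manifold of dimension $d$ with a weight function $f$ has an $N$-Bakry-\'Emery tensor
\begin{equation}
\label{eq1.1}
\ric_f^N:=\ric+\hess f-\frac{df\otimes df}{N-d}\ ,
\end{equation}
which is the Ricci tensor when $f$ is constant. A sign condition on this tensor forces geodesics to focus. In Lorentzian signature this leads to singularity theorems, both classically \cite{HE} and with a weight \cite{Case, WW1, WW2}. It is natural to ask which spatial topologies these theorems leave available to a universe without singularities.

Throughout, spacetimes are smooth, connected, and of dimension $n+1\ge 3$, and Cauchy surfaces are smooth and spacelike.

\begin{definition}\label{def1.1}
A spacetime is \emph{nonsingular} if it is globally hyperbolic and geodesically complete. It is \emph{strictly convergent} if $\ric(X,X)>0$ for every nonzero causal vector $X$. A \emph{static spacetime over $\Sigma$} is $\R\times\Sigma$ with a metric $-V^2dt^2+k$, where $V>0$ and $k$ do not depend on $t$ and the slices $\{t\}\times\Sigma$ are Cauchy surfaces.
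\end{definition}

Strict convergence implies the strong energy condition, the null convergence condition, and the generic condition. By the Hawking--Penrose theorem \cite{HE}, a nonsingular strictly convergent spacetime cannot have a compact Cauchy surface. The borderline case of that theorem is Bartnik's conjecture \cite{Bartnik}, of which proofs have recently been announced \cite{MO, Takahashi}.

For noncompact Cauchy surfaces, the classical restriction is due to Gannon \cite{Gannon} and Lee \cite{Lee}; see also \cite{CS, GL}. Under a regularity assumption at infinity, null convergence and null completeness force space to have one end, and that end must carry the whole fundamental group. Riemannian geometry suggests that much more should be true. On a complete manifold with $\ric\ge0$, finitely generated subgroups of $\pi_1$ have polynomial growth \cite{Milnor}. A complete open $3$-manifold with $\ric>0$ is diffeomorphic to $\R^3$ \cite{SY}. The familiar singularity-free cosmologies, such as that of \cite{CFS} and its periodic quotients, have trivial or cyclic fundamental group.

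Our main result shows that the Riemannian restrictions do not carry over. A \emph{Morse exhaustion} is a proper Morse function which is bounded below.

\begin{theorem}\label{thm1.2}
Let $\Sigma$ be a connected noncompact $n$-manifold which has a Morse exhaustion whose critical points all have index at most $n-2$. Then there is a nonsingular, strictly convergent, static spacetime over $\Sigma$. Over $\Sigma\times S^2$ there is one which also obeys the dominant energy condition.
\end{theorem}

For instance, one may take $\Sigma=X\times\R^2$ for an arbitrary connected manifold $X$, such as a closed hyperbolic manifold.

The main difficulty is global hyperbolicity. A steep potential $V$ can overcome negative spatial curvature, but it tends to let light reach infinity in finite time, as in anti-de Sitter space. The next example shows that an end of any topology can avoid this, by a logarithmic margin.

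\begin{example}\label{ex1.3}
Let $(Y,g_Y)$ be a closed Riemannian $(n-1)$-manifold, and choose $\Lambda>0$ with $\ric_Y>-(n-1)\Lambda$. By Lemma \ref{lem3.1} below, the metric
\[
e^{\Lambda s^2}\left(-s^2dt^2+ds^2+g_Y\right),\qquad s\ge1,
\]
is strictly convergent. Light needs the time $\int_1^\infty ds/s=\infty$ to traverse this end.
\end{example}

To state the converse of Theorem \ref{thm1.2} we use the following notion.

\begin{definition}\label{def1.4}
A spacetime $M$ is \emph{horizon-free} if it has a timelike vector field such that every inextendible integral curve $\beta$ of its lift to the universal cover $\tilde M$ satisfies $I^+(\beta)=I^-(\beta)=\tilde M$.
\end{definition}

Static spacetimes are horizon-free. So is any spacetime obtained from a static one by widening the light cones.

\begin{theorem}\label{thm1.5}
Let $W$ be a compact connected $n$-manifold with nonempty boundary, $n\neq4$, and let $\Sigma=W\cup(\partial W\times[0,\infty))$, which is diffeomorphic to the interior of $W$. The following are equivalent.
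\begin{enumerate}
\item[(i)] There is a nonsingular, strictly convergent, static spacetime over $\Sigma$.
\item[(ii)] $\Sigma$ is a Cauchy surface of a future null complete spacetime which obeys the null convergence condition, and in which the future-directed inward null normal of $\partial W$ has negative expansion.
\item[(iii)] $\Sigma$ is a Cauchy surface of a horizon-free spacetime in which every inextendible null geodesic has a pair of conjugate points.
\item[(iv)] $\Sigma$ has a complete Riemannian metric and a function $f$, bounded above, with $\ric_f^1>0$.
\item[(v)] $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)$ is onto.
\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(v) is the Gannon--Lee theorem. The new point is that (v) is sufficient. Thus the topological conclusion of that theorem cannot be improved, even if one also assumes a static metric, strict convergence, and completeness of all geodesics.

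Weights do not enlarge the list. Suppose that $\ric_f^N>0$ on null vectors for some $N\in(-\infty,2]\cup(n+1,\infty]$. Suppose also that null geodesics are $f$-complete as in \cite{WW2}, so that $\int e^{-2f/(n-1)}d\lambda$ diverges at both ends, where $\lambda$ is an affine parameter. Then $e^{-2f/(n-1)}g$ is null complete, and its Ricci tensor on null vectors equals $\ric_f^2\ge\ric_f^N>0$. Null conjugate points are conformally invariant, so a horizon-free spacetime of this kind falls under (iii).

\begin{corollary}\label{cor1.6}
Consider nonsingular, strictly convergent, horizon-free spacetimes.
\begin{enumerate}
\item[(a)] In dimension $3+1$, the interior of a compact manifold is the Cauchy surface of such a spacetime if and only if it is an open handlebody, orientable or not. A finitely generated group is the fundamental group of such a spacetime if and only if it is free.
\item[(b)] In each dimension $n+1\ge5$, every countable group is the fundamental group of such a spacetime. If $n+1\ge7$, the spacetime can also be required to obey the dominant energy condition.
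\end{enumerate}
\end{corollary}

We know of no earlier example of a nonsingular spacetime which obeys the strong energy condition and has a fundamental group of exponential growth.

Condition (iv) concerns the value $N=1$, which is critical for the splitting theorems of \cite{Wylie, WW1}. An upper bound on $f$ suffices for those theorems. Wylie and Yeroshkin \cite{WY} extended Milnor's growth theorem to $\ric_f^1\ge0$ with $f$ bounded \emph{below}. Theorem \ref{thm1.5} shows that the growth theorem fails for $f$ bounded above, already in dimension three. The examples on $\R\times X$ in \cite{WY} are of a different kind. They have two ends, so by \cite{Wylie} their weights are not bounded above.

In four spacetime dimensions, the sign of the energy density does matter.

\begin{example}\label{ex1.7}
With $(r,\phi)$ polar coordinates on $\R^2$, the static spacetime
\[
-(1+\log\cosh r)^2dt^2+dr^2+\tanh^2 r\,d\phi^2+dz^2
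\]
over $\R^3$ is nonsingular and strictly convergent, and it obeys the dominant energy condition. The same holds for its quotients by $(\phi,z)\mapsto(\pm\phi,z+1)$.
\end{example}

\begin{theorem}\label{thm1.8}
Let $\Sigma$ be the interior of a compact connected $3$-manifold. There is a nonsingular, strictly convergent, static spacetime over $\Sigma$ which obeys the weak energy condition if and only if $\Sigma$ is an open handlebody of genus at most one. In that case the dominant energy condition can be arranged.
\end{theorem}

The genus bound uses a recent preprint of You and Zhang \cite{YZ}. Nothing else in this paper depends on it.

Several ideas used below have earlier sources. Handles of codimension at least two were related to mean convexity by Lawson and Michelsohn \cite{LM} and Sha \cite{Sha}, and the convexity we use near a critical point is of the same kind. The identification of null convergence for a static metric with $\ric_f^1\ge0$ for its optical metric is known; see \cite{BF}. Passing to a covering space to find an obstruction goes back to \cite{Gannon, Lee}. Related arguments with lines and with fastest null geodesics appear in \cite{Sormani} and \cite{GW}.

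\section{Focusing and topology}

\subsection{Necks}
\noindent We call a compact connected hypersurface a \emph{neck} if it separates the ambient manifold into two parts, each with noncompact closure. If $\Sigma$ is a Cauchy surface of $M$, then each connected cover of $\Sigma$ is a Cauchy surface of the corresponding cover of $M$. Curvature conditions, completeness, conjugate points, and Definition \ref{def1.4} all pass to covers. In this section (i)--(v) refer to Theorem \ref{thm1.5}.

\begin{lemma}\label{lem2.1}
If (v) fails, then some connected cover of $\Sigma$ has a neck which projects diffeomorphically onto a component of $\partial W$.
\end{lemma}

\begin{proof}
Let $S$ be a component of $\partial W$, and take the cover which corresponds to the image of $\pi_1(S)$. Then $S\times[0,\infty)$ lifts diffeomorphically, and forms one side of a lift $\hat S$ of $S$. If $\partial W\neq S$, or if the cover has more than one sheet, then the preimage of $\partial W$ has a further component. That component has its own infinite collar, so the other side of $\hat S$ is noncompact too.
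\end{proof}

\begin{lemma}[{\cite{Gannon, Lee}}]\label{lem2.2}
Condition (ii) implies (v).
\end{lemma}

\begin{proof}
We use the one-sided form of Penrose's theorem \cite{HE, Gannon}. Suppose the null convergence condition holds and a compact hypersurface bounds a closed, connected, noncompact region of a Cauchy surface. If the future null normal pointing into that region has negative expansion, then the spacetime is future null incomplete. If (v) failed, this would apply to the inner side of the neck in Lemma \ref{lem2.1}.
\end{proof}

\subsection{Null lines}
\noindent A \emph{null line} is an inextendible achronal null geodesic. It has no conjugate points \cite[Proposition 4.5.12]{HE}. On the other hand, a complete null geodesic along which $\ric(\gamma',\gamma')>0$ does have conjugate points \cite[Proposition 4.4.5]{HE}.

\begin{lemma}\label{lem2.3}
If a Cauchy surface $\Sigma$ of a horizon-free spacetime $M$ has a neck $S$, then $M$ contains a null line.
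\end{lemma}

\begin{proof}
Rescale the vector field of Definition \ref{def1.4} so that it is complete and future-directed, and use its flow to identify $M$ with $\R\times\Sigma$. Each curve $\beta_x=\R\times\{x\}$ meets both $I^+(p)$ and $I^-(p)$, for every $p\in M$. Fix $o\in M$. Since $S$ is compact, there is a $T$ with
\begin{equation}
\label{eq2.1}
(-\infty,-T]\times S\subset I^-(o)\ ,\qquad [T,\infty)\times S\subset I^+(o)\ .
\end{equation}

Choose points $x_j$ and $y_j$ of $\Sigma$ which diverge to infinity on opposite sides of $S$. Causal pasts and futures of points are closed. So $\beta_{x_j}$ has a last point $p_j$ in $J^-(o)$, and $\beta_{y_j}$ has a first point $q_j$ in $J^+(p_j)$. We have $p_j\notin I^-(o)$ and $q_j\notin I^+(p_j)$. Hence $p_j$ and $q_j$ are joined by an achronal null geodesic $\gamma_j$.

This geodesic avoids $I^-(o)$, because $p_j\notin I^-(o)$. It also avoids $I^+(o)$, since otherwise $p_j\le o\ll q_j$. It must cross $\R\times S$, and by (\ref{eq2.1}) it does so in the compact set $[-T,T]\times S$. Pass to a subsequence along which the crossing points and directions converge, and let $\gamma$ be the inextendible null geodesic with the limiting data. The points $p_j$ and $q_j$ leave every compact set, so each compact segment of $\gamma$ is a limit of segments of the $\gamma_j$. As the relation $\ll$ is open, $\gamma$ is achronal.
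\end{proof}

\begin{corollary}\label{cor2.4}
If a manifold $\Sigma$ satisfies (iii), then no connected cover of $\Sigma$ has a neck. In particular, by Lemma \ref{lem2.1}, (iii) implies (v).
\end{corollary}

\subsection{Handles}
\noindent The next two lemmas are standard topology. Both use the following consequence of Poincar\'e duality. For a compact $3$-manifold $R$, the kernel of $H_1(\partial R;\mathbb Z_2)\to H_1(R;\mathbb Z_2)$ has half the dimension of the domain.

\begin{lemma}\label{lem2.5}
If $n\neq4$ and (v) holds, then $W$ has a handle decomposition with all indices at most $n-2$.
\end{lemma}

\begin{proof}
Condition (v) says that the pair $(W,\partial W)$ is $1$-connected. Wall \cite{Wall} proved that a compact $n$-dimensional cobordism which is $r$-connected relative to its incoming boundary, with $r\le n-4$, can be built on that boundary without handles of index at most $r$. For $n\ge5$, apply this with $r=1$ and incoming boundary $\partial W$, and take the dual decomposition. For $n=2$, only the disk satisfies (v).

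For $n=3$ we use induction on $b=\dim H_1(\partial W;\mathbb Z_2)$. If $b=0$, then $W$ is simply connected with boundary a sphere, so it is a ball by Perelman's theorem \cite{MT}. If $b>0$, duality shows that the epimorphism in (v) is not injective. The loop theorem \cite{Hempel} then gives a properly embedded disk with essential boundary. Cut $W$ along it.

Condition (v) holds exactly when the universal cover has connected boundary. The lifts of the disk cut $\tilde W$ into copies of the universal covers of the pieces, and each lift separates $\tilde W$. Given such a copy $C$, retract each adjoining branch of $\tilde W$ onto the disk along which it is attached. This maps the connected set $\partial\tilde W$ into $\partial C$, and the image meets every component of $\partial C$. So each piece satisfies (v). Each piece has smaller $b$ and is therefore a handlebody. Hence so is $W$.
\end{proof}

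\begin{lemma}\label{lem2.6}
Let $\Sigma$ be a connected open $3$-manifold, none of whose connected covers has a neck. If $\pi_1(\Sigma)$ is finitely generated, then it is free.
\end{lemma}

\begin{proof}
By Scott's theorem \cite{Scott}, $\Sigma$ has a compact codimension zero submanifold whose inclusion is an isomorphism on $\pi_1$. Cut it along disks until all boundary components are $\pi_1$-injective. Then $\pi_1(\Sigma)$ is the free product of a free group and the groups of the pieces. It is enough to show that each piece $C$ is simply connected.

Let $S$ be a component of $\partial C$. In the cover of $\Sigma$ with group $\pi_1(S)$, the diffeomorphic lift of $S$ is two-sided and carries the fundamental group, so it separates. It is not a neck, so it bounds a compact region $R$. By van Kampen's theorem, $\pi_1(S)\to\pi_1(R)$ is an isomorphism. Duality now shows that $S$ is a sphere.

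Let $\tilde C$ be a component of the preimage of $C$ in the universal cover $\tilde\Sigma$. Each boundary sphere of $\tilde C$ has exactly one compact side. If this were always the side away from $\tilde C$, then $\tilde\Sigma/\pi_1(C)$ would be a compact cover of $\Sigma$, which is impossible. So for some boundary sphere the compact side contains $\tilde C$. Such a sphere is unique, so it is preserved by $\pi_1(C)$. But it projects injectively to $\Sigma$, so $\pi_1(C)$ is trivial.
\end{proof}

\section{Existence}

\subsection{The Ricci tensor}
\noindent Let $(\Sigma,h)$ be a Riemannian $n$-manifold with a smooth function $F$. We look for a spacetime metric of the form
\begin{equation}
\label{eq3.1}
g=e^{2\alpha}\left(-e^{2\psi}dt^2+h\right),\qquad \alpha=\alpha(F),\quad \psi=\psi(F)\ .
\end{equation}
Primes denote derivatives with respect to $F$, and we put
\[
a:=\alpha'\ ,\qquad c:=\psi'\ ,\qquad B:=c+(n-1)a\ .
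\]
The causal structure depends only on the \emph{optical metric} $\bar g:=e^{-2\psi}h$. To make $\bar g$ complete we will need $c$ to be very small on long intervals. The function $a$ does not affect causality, and we will use it to keep the curvature positive there.

Let $\nu=e^{-\alpha-\psi}\partial_t$. For an $h$-unit vector $v$ let $E=e^{-\alpha}v$, and define
\[
P:=e^{2\alpha}\ric(\nu,\nu)\ ,\qquad Q(v):=e^{2\alpha}\left[\ric(\nu,\nu)+\ric(E,E)\right].
\]
Below, operators and norms without a subscript are those of $h$.

\begin{lemma}\label{lem3.1}
The metric (\ref{eq3.1}) is strictly convergent if $P>0$ and $Q(v)>0$ for all unit $v$. Moreover,
\begin{align}
\label{eq3.2}
P={}&(a+c)\Delta F+\left[a'+c'+(a+c)B\right]|dF|^2\ ,\\
\label{eq3.3}
Q(v)={}&\ric_h(v,v)+c\,\Delta F-B\hess F(v,v)\\
&+(c'+cB)\left(|dF|^2-dF(v)^2\right)+(n-1)(a^2+ac-a')\,dF(v)^2\ .\nonumber
\end{align}
\end{lemma}

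\begin{proof}
A metric $-V^2dt^2+k$ has
\begin{equation}
\label{eq3.4}
\ric(\nu,\nu)=\frac{\Delta_kV}{V}\ ,\quad \ric(\nu,E)=0\ ,\quad \ric(E,E)=\ric_k(E,E)-\frac{\hess_kV(E,E)}{V}\ .
\end{equation}
A nonzero causal vector is a multiple of some $X=\nu+\tau E$ with $0\le\tau\le1$, and then $e^{2\alpha}\ric(X,X)=(1-\tau^2)P+\tau^2Q(v)$. This proves the first claim.

Now write $\chi=\alpha+\psi$, so that $V=e^\chi$ and $k=e^{2\alpha}h$. The formulas for a conformal change give
\begin{align*}
\ric_k&=\ric_h-(n-2)(\hess\alpha-d\alpha\otimes d\alpha)-\left(\Delta\alpha+(n-2)|d\alpha|^2\right)h\ ,\\
V^{-1}\hess_kV&=\hess\chi+d\chi\otimes d\chi-d\alpha\otimes d\chi-d\chi\otimes d\alpha+\langle d\alpha,d\chi\rangle h\ .
\end{align*}
The $h$-trace of the second line is (\ref{eq3.2}). On substituting both lines in (\ref{eq3.4}), we find that $Q(v)$ is the first line of (\ref{eq3.3}) plus
\[
(c'+cB)|dF|^2+\left[(n-1)(a^2-a')-c'-c^2\right]dF(v)^2\ .
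\]
This equals the second line of (\ref{eq3.3}).
\end{proof}

In Example \ref{ex1.3} we have $F=s$, $a=\Lambda s$, and $c=1/s$. Thus $c'+cB=(n-1)\Lambda$ and $a^2+ac-a'=\Lambda^2s^2$, so $P$ and $Q$ are positive.

\subsection{Crossing critical points}
\noindent Suppose that $F$ is a Morse function with indices at most $n-2$. Near each critical point there are coordinates $(x,y)\in\R^m\times\R^{n-m}$, where $m$ is the index, in which
\[
F=\mathrm{const}+\tfrac12|y|^2-\tfrac1{4n}|x|^2\ .
\]
We say that $h$ is \emph{adapted} if near each critical point it is the Euclidean metric of such coordinates.

\begin{lemma}\label{lem3.2}
Let $h$ be adapted and let $K\subset\Sigma$ be compact. If $a$ is a sufficiently large constant and $c=2na$, then $P$ and $Q$ are positive over $K$.
\end{lemma}

\begin{proof}
Here $B=(3n-1)a$. Put $D(v):=2n\Delta F-(3n-1)\hess F(v,v)$. Then (\ref{eq3.2}) and (\ref{eq3.3}) give
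\[
P\ge(2n+1)a\left(\Delta F+a|dF|^2\right),\qquad Q(v)\ge\ric_h(v,v)+a\left(D(v)+a|dF|^2\right).
\]
At a critical point, $\hess F$ has the eigenvalue $1$ at least twice, and its other eigenvalues equal $-1/(2n)$. So $\Delta F\ge3/2$ and $D(v)\ge1$ there. Hence $\Delta F$ and $D(v)$ exceed $1/2$ on an open neighborhood of the critical set. On the rest of $K$ they are bounded, while $|dF|$ is bounded away from zero. For large $a$, both expressions in parentheses therefore exceed $1/2$ on all of $K$. Since $\ric_h$ is bounded on $K$, the claim follows.
\end{proof}

\subsection{Delaying light}
\noindent The large constant $c$ in Lemma \ref{lem3.2} shrinks the optical metric severely. The next lemma recovers a definite amount of optical length, however much shrinking has already taken place. It ends in a state to which Lemma \ref{lem3.2} applies again.

\begin{lemma}\label{lem3.3}
Let $(Y,g_Y)$ be a closed Riemannian $(n-1)$-manifold with $\ric_Y\ge-a_-$, where $a_-\ge2$. Let $\psi_0\ge0$ and $A>0$ be given. Then there are numbers $a_+\ge A$ and $L\ge2$, and smooth positive functions $a$ and $c$ on $[0,L]$, such that
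\begin{enumerate}
\item[(a)] $(a,c)=(a_-,2na_-)$ near $0$, $(a,c)=(a_+,2na_+)$ near $L$, and $a=a_+$ on $[1,L]$,
\item[(b)] $0\le a'\le a^2$, $c\le2na$, and $|c'|\le4na$,
\item[(c)] $P$ and $Q$ are positive on $Y\times[0,L]$, where $h=ds^2+g_Y$ and $F=s$, and
\item[(d)] $\int_0^Le^{-\psi(s)}ds\ge\frac12$, where $\psi(s)=\psi_0+\int_0^sc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
c_-:=2na_-\ ,\qquad \delta:=e^{-\psi_0-2c_-}\ ,\qquad a_+:=\max\{A,\,3c_-/\delta\}\ ,\qquad L:=3+1/\delta\ .
\]
We define $a$ and $c$ in four steps. Each transition is smooth, monotone, and constant near the ends of its interval.

On $[0,1]$, keep $c=c_-$ and raise $a$ from $a_-$ to $a_+$. The function $1/a$ has to drop by less than $1/2$, so we can do this with $(1/a)'\ge-1$, that is, with $a'\le a^2$. From then on keep $a=a_+$. On $[1,2]$, lower $c$ to $\delta$ with $c'\ge-2c_-$. On $[2,L-1]$, keep $c=\delta$. On $[L-1,L]$, raise $c$ to $2na_+$ with $c'\le4na_+$. Then (a) and (b) hold.

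We claim that
\begin{equation}
\label{eq3.5}
c'+ac\ge a_-\qquad\text{on }[0,L]\ .
\end{equation}
On $[0,1]$ the left side is at least $a_-c_-$. On $[1,L]$ it is at least $-2c_-+a_+\delta\ge c_-$. This proves the claim.

On the cylinder we have $\hess F=0$ and $|dF|=1$. Write $v=v_Y+v_s\partial_s$, so that $\ric_h(v,v)\ge-a_-|v_Y|^2$. Since $B\ge a+c$, Lemma \ref{lem3.1} together with (\ref{eq3.5}) and (b) gives
\[
P\ge c'+(a+c)^2>0\ ,\qquad Q(v)\ge c^2|v_Y|^2+(n-1)\,ac\,v_s^2>0\ .
\]
This is (c). Finally, $\psi(2)\le\psi_0+2c_-$, so $e^{-\psi(2)}\ge\delta$ and
\[
\int_2^{L-1}e^{-\psi}ds\ge\delta\int_0^{1/\delta}e^{-\delta s}ds=1-e^{-1}>\tfrac12\ .\qedhere
\]
\end{proof}

We now assemble these pieces.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $F$ be the Morse exhaustion. Choose regular values $\min F<r_1<r_2<\cdots$ tending to infinity. The level sets $Y_j=\{F=r_j\}$ divide $\Sigma$ into compact blocks $W_0=\{F\le r_1\}$ and $W_j=\{r_j\le F\le r_{j+1}\}$. Choose an adapted metric $h$ which near each $Y_j$ is a product $dF^2+h_j$. For each $j\ge0$, choose $A_j\ge2$ so that Lemma \ref{lem3.2} holds over $W_j$ for all $a\ge A_j$, and so that
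\begin{equation}
\label{eq3.6}
|\ric_h|+|\hess F|+|dF|^2\le A_j\qquad\text{on }W_j\ .
\end{equation}

We will cut $\Sigma$ along each $Y_j$ and insert a cylinder $Y_j\times[0,L_j]$ with metric $ds^2+h_j$. The result is diffeomorphic to $\Sigma$, by a map which is the identity on $W_0$. We redefine $F$ by adding a constant on each block and letting it be $s$ plus a constant on each cylinder. The new $h$ and $F$ are smooth, and $F$ is proper. On each block $h$ and $dF$ are unchanged, so the numbers $A_j$ do not depend on the lengths $L_j$.

The lengths and the functions $a(F)$ and $c(F)$ are chosen inductively, with $\alpha=\psi=0$ at $\min F$. On $W_0$ put $a=a_0:=A_0$ and $c=2na_0$. Suppose that the construction has been carried through $W_{j-1}$, and that $a=a_{j-1}\ge A_{j-1}$ and $c=2na_{j-1}$ there. By (\ref{eq3.6}), $\ric_{h_j}\ge-a_{j-1}$. Apply Lemma \ref{lem3.3} to $(Y_j,h_j)$, with $a_-=a_{j-1}$, with $A=A_j$, and with $\psi_0$ the value which $\psi$ has reached. This gives $L_j$, the functions $a$ and $c$ on the cylinder, and a number $a_j:=a_+\ge A_j$. On $W_j$ put $a=a_j$ and $c=2na_j$. We obtain a smooth metric (\ref{eq3.1}), which is strictly convergent by Lemmas \ref{lem3.1}--\ref{lem3.3}.

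A divergent curve in $\Sigma$ crosses all but finitely many cylinders. By Lemma \ref{lem3.3}(d), each crossing has $\bar g$-length at least $1/2$. So $\bar g$ is complete. Since $g$ is conformal to $-dt^2+\bar g$, the slices of constant $t$ are Cauchy surfaces.

Next, $V=e^{\alpha+\psi}\ge1$, so $k=V^2\bar g$ is complete. Along a geodesic $\gamma=(t,x)$ of $g$, the quantities $\mathcal E=V^2\dot t$ and $g(\dot\gamma,\dot\gamma)$ are constant. Thus
\[
|\dot t|\le|\mathcal E|\ ,\qquad k(\dot x,\dot x)\le g(\dot\gamma,\dot\gamma)+\mathcal E^2\ .
\]
On a bounded parameter interval, $\dot\gamma$ therefore stays in a compact subset of the tangent bundle. Hence $g$ is geodesically complete, and the first statement is proved.

For the second statement, we first show that $\ric$ is bounded in orthonormal frames containing $\nu$. Let $C$ denote constants which depend only on $n$. On the cylinders, (\ref{eq3.6}) and Lemma \ref{lem3.3}(b) give $|P|+|Q|\le Ca^2$. Also $(ae^{-\alpha})'=(a'-a^2)e^{-\alpha}\le0$ everywhere, so $a^2e^{-2\alpha}\le a_0^2$. On $W_j$ with $j\ge1$, (\ref{eq3.6}) gives $|P|+|Q|\le Ca_j^3$, while $\alpha\ge a_j$ by Lemma \ref{lem3.3}(a). As $W_0$ is compact, $e^{-2\alpha}P$ and $e^{-2\alpha}Q$ are bounded on all of $\Sigma$.

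Now take the product of $g$ with a round $2$-sphere of curvature $\kappa>0$. The product is static, nonsingular, and strictly convergent. Its Einstein tensor is diagonal in a suitable orthonormal frame containing $\nu$. Let $\rho$ be the energy density and $p_i$ the principal pressures. The dominant energy condition then reads
\begin{equation}
\label{eq3.7}
0\le\rho+p_i\le2\rho\ ,\qquad\text{where}\quad\rho+p_i=\ric(\nu,\nu)+\ric(E_i,E_i)\ .
\end{equation}
The first inequality follows from strict convergence. Uniformly on the spacetime as $\kappa\to\infty$, we have $\rho=\kappa+O(1)$ and $\rho+p_i\le\kappa+O(1)$. So the second inequality holds for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.5}]
Given a Riemannian metric $\bar g$ and a function $f$ on $\Sigma$, consider
\begin{equation}
\label{eq3.8}
g=e^{-2f/(n-1)}(-dt^2+\bar g)\ .
\end{equation}
For a $\bar g$-unit vector $w$, the conformal change formula in dimension $n+1$ gives
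\begin{equation}
\label{eq3.9}
\ric_g(\partial_t+w,\partial_t+w)=\ric_{\bar g}(w,w)+\hess_{\bar g}f(w,w)+\frac{df(w)^2}{n-1}=\ric_f^1(w,w)\ .
\end{equation}

Assume (v). By Lemma \ref{lem2.5}, $\Sigma$ has a Morse exhaustion with indices at most $n-2$ for which $W$ is a regular sublevel set. The proof of Theorem \ref{thm1.2}, with $W_0=W$, gives (i). In that spacetime the slices are totally geodesic, and $\partial W$ has outward mean curvature $(n-1)a_0e^{-\alpha}>0$. So its inward null expansion is negative, which gives (ii). The same metric has the form (\ref{eq3.8}) with $\bar g$ complete and $f=-(n-1)(\alpha+\psi)\le0$. By (\ref{eq3.9}), this gives (iv).

Assume (iv). Then (\ref{eq3.8}) is a static spacetime over $\Sigma$. It is null complete, since an affine parameter is $\int e^{-2f/(n-1)}dt$ and $f$ is bounded above. By (\ref{eq3.9}) its Ricci tensor is positive on null vectors. So its null geodesics have conjugate points, and (iii) holds. In the same way, (i) implies (iii). Finally, each of (ii) and (iii) implies (v), by Lemma \ref{lem2.2} and Corollary \ref{cor2.4}.
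\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.6}]
Compact Cauchy surfaces are excluded by the Hawking--Penrose theorem. Handlebodies satisfy (v), and they realize every finitely generated free group. Part (a) now follows from Theorem \ref{thm1.5}, Corollary \ref{cor2.4}, and Lemmas \ref{lem2.5} and \ref{lem2.6}.

For (b), let $n\ge4$. List the generators and relators of a countable presentation so that each relator comes after the generators it involves. Starting from an $n$-ball, attach an orientable $1$-handle for each generator and a $2$-handle for each relator, and add a collar after each step. At every stage the handles have index at most $n-2$, so the boundary is connected and carries the fundamental group. The boundary is orientable and has dimension at least three. So the next relator is represented by an embedded circle in the boundary with trivial normal bundle, and the handle can be attached. If the list is finite, finish with an infinite collar.

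The resulting open manifold has the given fundamental group and a Morse exhaustion with indices at most $2$. Apply Theorem \ref{thm1.2}. For $n\ge6$, carry out the construction in dimension $n-2$ and use the second statement of that theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.8}]
Suppose that such a spacetime exists. By Corollary \ref{cor1.6}, $\Sigma$ is an open handlebody, say of genus $m$. The slice $(\Sigma,k)$ is totally geodesic, so it is complete and its scalar curvature is $2\rho\ge0$. By \cite[Theorem 1.2]{YZ}, an orientable open handlebody with a complete metric of nonnegative scalar curvature has genus at most one. If $\Sigma$ is not orientable, we apply this to the orientation cover, which has genus $2m-1$. In either case $m\le1$.

For the converse we verify Example \ref{ex1.7}, which covers all three handlebodies of genus at most one. The surface $dr^2+\tanh^2r\,d\phi^2$ is Hamilton's cigar, with curvature $K=2/\cosh^2r$. On it, the Hessian of $V=1+\log\cosh r$ is $K/2$ times the metric. By (\ref{eq3.4}), $\ric(\nu,\nu)=K/V$ and $\rho=K$. Moreover, $\rho+p_i$ equals $K+K/(2V)$ in directions tangent to the cigar, and $K/V$ in the $z$-direction. This gives strict convergence and (\ref{eq3.7}). Since $1\le V\le1+r$, the optical metric is complete, and nonsingularity follows as in the proof of Theorem \ref{thm1.2}.
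\end{proof}

\section{Final remarks}

\noindent The spacetimes of Theorem \ref{thm1.2} solve the equations of a tensor-multi-scalar theory in the Einstein frame. Let $\Phi:M\to\Sigma$ be the projection and put $U=-\frac{n-1}{2}\ric(\nu,\nu)$. By (\ref{eq3.4}) and strict convergence,
\[
\ric=\Phi^*G+\tfrac{2U}{n-1}\,g
\]
for a positive definite metric $G$ on $\Sigma$. These are the Einstein equations for a scalar field with target $(\Sigma,G)$ and potential $U<0$. The field equation for $\Phi$ follows from the Bianchi identity, because $d\Phi$ is onto. The target and potential depend on the example, and we make no claim about a matter model fixed in advance.

We close with the cases that our results do not settle.

First, we have proved that (v) is necessary only under (ii) or (iii). Spacetimes which have horizons and no regularity at infinity are not treated here. Likewise, Theorem \ref{thm1.8} concerns static spacetimes. It would be a new singularity theorem if the dominant energy condition excluded handlebodies of genus at least two without any symmetry assumption.

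Second, when $n=4$ the only step in Theorem \ref{thm1.5} which is unavailable is Lemma \ref{lem2.5}. In that dimension (v) is necessary, and a decomposition without $3$- and $4$-handles is sufficient. There is a similar gap between Theorem \ref{thm1.2} and Corollary \ref{cor2.4} for manifolds which are not interiors of compact ones. The Whitehead manifold is a natural test case.

Finally, the condition $\ric_f^N>0$ is stronger for $N<1$ than for $N=1$. We have not determined whether (iv) remains equivalent to (v) throughout the range $N\in(-\infty,1]$ studied in \cite{Wylie, WW1}.

\end{document}
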